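\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the hot spots of planar domains with one hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a metric graph with $\beta$ independent cycles, a second eigenfunction of the standard Laplacian has at most $\beta$ interior local maxima. For $\beta=0$ the planar counterpart of this fact is the hot spots conjecture for simply connected domains, a proof of which has recently appeared. We show that the counterpart fails completely as soon as there is one hole, even under convexity assumptions. For every $m$ we prove the following: (i) there is a convex domain which, after removal of one short straight segment, has a simple second Neumann eigenvalue whose eigenfunction has at least $m$ interior local maxima, each higher than all of its boundary values; the same occurs for a smooth strictly convex domain with a small elliptical hole; (ii) every smooth planar domain acquires this property when one suitable, arbitrarily small hole is removed; and (iii) a single hole can produce $m$ such maxima and $m$ such minima at the same time.
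\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rauch's hot spots conjecture predicts that an eigenfunction for the first nontrivial Neumann eigenvalue of a domain is largest and smallest only on the boundary; see \cite{BB99} for its history. In the plane it was verified for several classes of domains, among them convex domains with two axes of symmetry \cite{JN00}, lip domains \cite{AB04,R21} and triangles \cite{JM20}. A recent preprint \cite{OAI26} proves that on a smooth simply connected planar domain these eigenfunctions have no interior critical points at all, and \cite{B26} deduces the conjecture for simply connected Lipschitz domains. In higher dimensions there are convex counterexamples if the dimension is large \cite{dDP24}, and starlike ones in dimension three \cite{AB26}.

What remains in the plane is the role of holes. Burdzy and Werner \cite{BW99} found a counterexample with two holes, Bass and Burdzy \cite{BaB00} placed both extrema in the interior, and Burdzy \cite{Bu05} achieved this with one hole. Kleefeld \cite{K21} has given numerical examples of simpler shape. To the best of our knowledge, no counterexample was known in which the outer boundary and the hole are both convex, and it was not known whether the number of holes limits the number of interior hot spots.

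Metric graphs suggest that it should. Kennedy and Rohleder \cite{KR21} studied the number and the location of the hot spots of a quantum graph, and proved that cutting the graph at all local maxima of a second eigenfunction leaves it connected. Each interior hot spot therefore uses up one cycle, and a tree has none. Since the statement for trees has turned out to be true for simply connected domains, it is natural to ask whether each interior hot spot of a planar domain uses up one hole. Since convexity underlies so many of the positive results, it is equally natural to ask whether a convex hole in a convex domain can create an interior hot spot in the first place.

We answer both questions. One straight crack in a convex domain can create any number of interior local maxima, all higher than the boundary values (Theorem~\ref{thm:convex}). The crack can be arbitrarily short, and it can be widened to an ellipse. The phenomenon is not confined to special outer shapes: in every smooth domain it can be produced by one arbitrarily small hole, in general not convex (Theorem~\ref{thm:every}). It can also be produced for maxima and minima simultaneously (Theorem~\ref{thm:both}). In particular, the hypothesis of simple connectivity in \cite{OAI26} cannot be relaxed to a bound on the number or the size of the holes, nor to convexity of all boundary components. Our proofs do not use \cite{OAI26}.

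The reason for the discrepancy with graphs is that a cycle forces a \emph{ridge}, a curve across the cycle from which heat flows away in both directions. On a graph the ridge is a single point. In a domain it has a profile, and we show that this profile can be controlled. For Theorem~\ref{thm:convex} we start from a crack which ends in the hottest corner of a domain, so that the domain is still simply connected. By deforming the far end of the domain we remove the first angular modes of the eigenfunction at that corner. We then detach the crack from the corner. The resulting leak cools the corner and pushes the maximum out to a circular arc, on which the first surviving mode decides the outcome.

Several ingredients have precedents. Bessel expansions at a vertex are central to the work of Judge and Mondal \cite{JM20}. Ridges in thin strips were studied by Krej\v{c}i\v{r}\'ik and Tu\v{s}ek \cite{KT19}. Perturbing a degenerate set of maxima into many isolated ones is the idea behind Miyamoto's convex domains with many hot spots \emph{on the boundary} \cite{M13}, and behind the examples of Gladiali and Grossi for Dirichlet problems \cite{GG22}. Almost closed cavities are a classical source of small Neumann eigenvalues, see \cite{HSS91}, and our control of the modes uses the duality argument familiar from Runge's theorem.

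The paper is organised as follows. Section~\ref{sec:prelim} fixes the terminology and provides a maximum estimate. All results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:convex} and~\ref{sec:cavity}. Section~\ref{sec:conj} describes what is left open. Two facts on the dependence of eigenfunctions on a crack are proved in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The bound on metric graphs}
\label{sec:graphs}

Let $\Gamma$ be a compact connected metric graph with first Betti number $\beta$, and let $\psi$ be an eigenfunction for the first nontrivial eigenvalue of the Laplacian with continuity--Kirchhoff conditions. By \cite[Theorem~6.1]{KR21}, disconnecting $\Gamma$ at all nonzero local maxima of $\psi$ leaves a connected graph. Each such operation at a point of degree at least two lowers the Betti number. Hence $\psi$ has at most $\beta$ nonzero local maxima away from the vertices of degree one. This is the statement whose planar version we examine; it is not needed in the proofs.

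\subsection{Domains, cracks and interior peaks}

We identify $\R^2$ with $\mathbb C$ and write $|A|$ for the area of $A$. Our domains $\Omega$ are bounded Lipschitz domains, possibly with a $C^1$ arc, the \emph{crack}, removed. The Neumann Laplacian is the operator associated with the form $\int_\Omega|\nabla f|^2$ on $H^1(\Omega)$, so the Neumann condition holds on both sides of the crack. Its eigenvalues are $0=\mu_1(\Omega)\le\mu_2(\Omega)\le\dots$, and eigenfunctions are taken to be real. The largest boundary value of a function $u\in C(\Omega)$ is
\[
 b(u):=\inf_{Q\subset\Omega\text{ compact}}\ \sup_{\Omega\setminus Q}u .
\]
It equals $\max_{\partial\Omega}u$ if $u\in C(\overline\Omega)$.

\begin{definition}
A function $u\in C(\Omega)$ has \emph{$m$ interior peaks} if there is a level $c>\max\{b(u),0\}$ such that $\{u>c\}$ has at least $m$ connected components.
\end{definition}

Each of these components is relatively compact in $\Omega$ and contains a local maximum which exceeds $b(u)$. In particular, the global maximum is attained only in the interior. So the hot spots conjecture fails for $\Omega$ as soon as a second eigenfunction has one interior peak.

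\subsection{A maximum estimate}

We use the Sobolev inequality
\begin{equation}
\label{eq:sobolev}
 \|f\|_{L^4(\Omega)}\le S\big(\|\nabla f\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega)}\big),\qquad f\in H^1(\Omega).
\end{equation}
If $\Omega$ satisfies an interior cone condition, then \eqref{eq:sobolev} holds with $S$ depending only on the cone \cite[Theorem~4.12]{AF03}. If a crosscut divides a domain $D$ into two Lipschitz domains, then \eqref{eq:sobolev} holds with one and the same $S$ for all domains obtained by removing a part of that crosscut from $D$; one just applies the inequality on each side.

\begin{lemma}
\label{lem:max}
There are $a,C_0>0$, depending only on $S$, with the following property. Suppose that $0\le w\in H^1(\Omega)$, $|\{w>0\}|\le a$, $g\in L^4(\Omega)$ and
\[
 \int_\Omega|\nabla(w-k)_+|^2\le\int_\Omega|g|\,(w-k)_+\qquad\text{for all }k\ge0 .
\]
Then $\sup w\le C_0\|g\|_{L^4}|\{w>0\}|^{1/4}$.
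\end{lemma}

\begin{proof}
Put $f=(w-k)_+$ and $A(k)=|\{w>k\}|$, and choose $a$ with $Sa^{1/4}\le1/2$. Then \eqref{eq:sobolev} and H\"older's inequality give $\|f\|_{L^4}\le2S\|\nabla f\|_{L^2}$, and hence $\|f\|_{L^4}\le4S^2\|g\|_{L^4}A(k)^{1/2}$. For $h>k$ it follows that
\[
 A(h)\le\big(4S^2\|g\|_{L^4}\big)^4(h-k)^{-4}A(k)^2 .
\]
Now apply Stampacchia's iteration: for $k_n=d(1-2^{-n})$ with $d=16S^2\|g\|_{L^4}A(0)^{1/4}$, induction gives $A(k_n)\le16^{-n}A(0)$. Thus $A(d)=0$.
\end{proof}

Let $u$ be an eigenfunction with eigenvalue $\mu$, and let $O\subset\Omega$ be open with $u\le c$ on $\Omega\cap\partial O$. Applying the lemma to $w=(u-c)_+\mathbf 1_O$ and $g=\mu u$ yields
\begin{equation}
\label{eq:max}
 \sup_Ou\le c+C_0\,\mu\,\|u\|_{L^4}\,|O\cap\{u>c\}|^{1/4}
 \qquad\text{if }|O\cap\{u>c\}|\le a .
\end{equation}
Taking $O=\Omega$ and $c$ large, we see in particular that $\sup|u|$ is bounded in terms of $S$, $\mu$ and $\|u\|_{L^2}$.

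\section{Summary of results}
\label{sec:results}

\subsection{Convex domains with a convex hole}

Our main result concerns small perturbations of the circular sector
\[
 \Sigma:=\{(r,\theta):0<r<1,\ |\theta|<\pi/8\}.
\]

\begin{theorem}
\label{thm:convex}
Let $m\in\N$ and $\delta>0$. There are a convex domain $K$, at Hausdorff distance less than $\delta$ from $\Sigma$, and a closed straight segment $\sigma\subset K$ of length less than $\delta$, such that $\mu_2(K\setminus\sigma)$ is simple and a corresponding eigenfunction has $m$ interior peaks.

The same is true with a smooth strictly convex domain in place of $K$ and a solid ellipse of diameter less than $\delta$ in place of $\sigma$.
\end{theorem}

\subsection{Small holes in arbitrary domains}

If we give up the convexity of the hole, then the surrounding domain can be prescribed. It may itself have holes, and its second eigenvalue may be multiple.

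\begin{theorem}
\label{thm:every}
Let $D\subset\R^2$ be a smooth bounded domain, $x_0\in\partial D$, $m\in\N$ and $\delta>0$. There is a smooth Jordan domain $H$ with $\overline H\subset D\cap B_\delta(x_0)$ such that $\mu_2(D\setminus\overline H)$ is simple and a corresponding eigenfunction has $m$ interior peaks.
\end{theorem}

This shows that the bound of Section~\ref{sec:graphs} has no planar version for any positive Betti number.

\begin{corollary}
For no $\beta\ge1$ is there a bound on the number of interior local maxima of second Neumann eigenfunctions which is valid for all smooth planar domains with $\beta$ holes. This remains so if one counts only the maxima which exceed all boundary values.
\end{corollary}

\subsection{Hot and cold spots simultaneously}

The case $m=1$ of our last result gives a new and short proof of Burdzy's theorem \cite{Bu05}.

\begin{theorem}
\label{thm:both}
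For every $m\in\N$ there is a smooth planar domain $\Omega$ with exactly one hole, which is an ellipse, such that $\mu_2(\Omega)$ is simple and, for the corresponding eigenfunction $u$, both $u$ and $-u$ have $m$ interior peaks.
\end{theorem}

\section{A crack in a convex domain: proof of Theorem~\ref{thm:convex}}
\label{sec:convex}

Throughout this section $\omega=\pi/8$ and $N=2m$, and $[\eps,L]$ denotes the segment $\{\theta=0,\ \eps\le r\le L\}$.

Let $k_0=3.83\ldots$ be the first positive zero of $J_0'$, and let $u^0=J_0(k_0r)$. A function on $\Sigma$ with vanishing angular means has Rayleigh quotient at least $16>k_0^2$. By separation of variables, $\mu_2(\Sigma)=k_0^2$ is therefore simple, with eigenfunction $u^0$. The function $u^0$ is also an eigenfunction on $\Sigma_L:=\Sigma\setminus[0,L]$. By Lemma~\ref{lem:crack} we can fix $L<\min\{\delta,1/4\}$ so small that $\mu_2(\Sigma_L)=k_0^2$ is still simple.

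The crack separates the two wedges $W_\pm=\{0<r<L,\ 0<\pm\theta<\omega\}$. On these we expand functions as
\[
 f(r,\pm\theta)=\sum_{j\ge0}f^\pm_j(r)\cos(8j\theta),\qquad0<\theta<\omega .
\]
We set $r_1=L/2$ and define a bounded linear map $\Lambda:H^1(\Sigma_L)\to\R^{N+1}$ by
\[
 \Lambda(f):=\big(f_0^+(r_1)-f_0^-(r_1),\ f_1^+(r_1),\ \dots,\ f_N^+(r_1)\big).
\]
Note that $\Lambda(u^0)=0$.

\subsection{Solutions in a wedge}

For $0<k\le4$ and $j\ge1$ let $p_j(r)=J_{8j}(kr)/J_{8j}(kr_1)$.

\begin{lemma}
\label{lem:wedge}
Let $0\le\eps<r_1/4$. Suppose that $\Delta u+k^2u=0$ and $|u|\le B$ in $W_+\cap\{r>\eps\}$, with Neumann conditions on the two straight sides. Then for $n\ge0$ and $2\eps<r\le r_1/2$,
\[
 \Big|u-u_0^+(r)-\sum_{j=1}^nu_j^+(r_1)\,p_j(r)\cos(8j\theta)\Big|
 \le CB\Big(\Big(\frac r{r_1}\Big)^{8n+7}+\Big(\frac\eps r\Big)^7\Big)
\]
with an absolute constant $C$. Moreover, $p_j(r)\ge(r/r_1)^{8j}$ for $r\le r_1$. The analogous estimate holds in $W_-$.
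\end{lemma}

\begin{proof}
For $j\ge1$, both $u_j^+$ and $p_j$ are annihilated by
\[
 -\frac{\mathrm d^2}{\mathrm dr^2}-\frac1r\frac{\mathrm d}{\mathrm dr}+\frac{64j^2}{r^2}-k^2 .
\]
Since $kr\le1$, this operator satisfies the maximum principle, $r^{8j}$ is a subsolution, and $r^{\pm(8j-1)}$ are supersolutions. Hence
\[
 (r/r_1)^{8j}\le p_j(r)\le(r/r_1)^{8j-1}.
\]
We have $|u_j^+|\le2B$. The function $u_j^+-u_j^+(r_1)p_j$ vanishes at $r_1$ and has modulus at most $4B$, so its modulus is at most $4B(\eps/r)^{8j-1}$. For $\eps=0$ this follows by letting $\eps$ decrease to zero. Summing over $j$ gives the assertion.
\end{proof}

\subsection{Controlling the modes from the far end}

Given $V_0,\dots,V_N\in C_c^\infty(-\omega,\omega)$ and small $t\in\R^{N+1}$, let
\[
 K_t:=\Big\{(r,\theta):0<r<1+\sum_{i=0}^Nt_iV_i(\theta),\ |\theta|<\omega\Big\}.
\]
The circular arc of $\partial\Sigma$ has positive curvature, so $K_t$ is convex for small $t$. We identify $K_t$ with $\Sigma$ by diffeomorphisms which preserve $\theta$, equal the identity for $r\le1/2$, and depend affinely on $t$ in polar coordinates. The pulled-back forms are analytic in $t$ on the fixed space $H^1(\Sigma_L)$. Hence $\mu_2(K_t\setminus[0,L])$ is simple for small $t$, and its eigenfunction $u_t$ depends smoothly on $t$ in $H^1(\Sigma_L)$. Here we normalise $u_t$ to have the same $L^2$-norm as $u^0$ and to equal $u^0$ at $t=0$.

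\begin{lemma}
\label{lem:control}
The functions $V_0,\dots,V_N$ can be chosen in such a way that $t\mapsto\Lambda(u_t)$ is a diffeomorphism between two neighbourhoods of $0$ in $\R^{N+1}$.
\end{lemma}

\begin{proof}
Write $q(f,g)=\int_{\Sigma_L}(\nabla f\cdot\nabla g-k_0^2fg)$. The kernel of $q$ is spanned by $u^0$.

Consider the deformation $r<1+tV(\theta)$, where $V\in C_c^\infty(-\omega,\omega)$ has mean zero. On the arc $r=1$ we have $\nabla u^0=0$ and $u^0_{rr}=-k_0^2J_0(k_0)\ne0$. Differentiating the eigenvalue problem at $t=0$ (see, e.g., \cite{H05}) shows that the derivative of the eigenvalue vanishes, and that the derivative $\dot u_V$ of the eigenfunction satisfies $\partial_r\dot u_V=-Vu^0_{rr}$ on the arc. In weak form,
\begin{equation}
\label{eq:hadamard}
 q(\dot u_V,g)=k_0^2J_0(k_0)\int_{-\omega}^\omega V(\theta)\,g(1,\theta)\dd\theta,\qquad g\in H^1(\Sigma_L).
\end{equation}
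By the inverse function theorem it is enough to show that the vectors $\Lambda(\dot u_V)$ span $\R^{N+1}$.

Suppose that $\lambda=(\lambda_0,\dots,\lambda_N)$ is orthogonal to all of them. Since $\Lambda(u^0)=0$, the Fredholm alternative provides $Z\in H^1(\Sigma_L)$ with
\[
 q(Z,g)=\lambda\cdot\Lambda(g),\qquad g\in H^1(\Sigma_L).
\]
Taking $g=\dot u_V$ and using \eqref{eq:hadamard}, we find that $Z$ is constant on the arc $r=1$. After subtracting a multiple of $u^0$ we may assume that this constant is zero. On the connected set $\Sigma_L\cap\{r>r_1\}$ the function $Z$ solves $\Delta Z+k_0^2Z=0$, and its Cauchy data on the arc vanish. By unique continuation, $Z=0$ for $r>r_1$.

Now fix $j\in\{0,\dots,N\}$ and let $g=\chi(r)J_{8j}(k_0r)\cos(8j\theta)\mathbf 1_{W_+}$, where $\chi$ is smooth, equals $1$ on $[0,r_1]$ and vanishes near $L$. Then $g\in H^1(\Sigma_L)$, and Green's formula in $W_+\cap\{r<r_1\}$ gives $q(Z,g)=0$. On the other hand, $\lambda\cdot\Lambda(g)=\lambda_jJ_{8j}(k_0r_1)$, and $J_{8j}(k_0r_1)>0$. Hence $\lambda=0$.
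\end{proof}

For small $s>0$ we can therefore choose a small parameter $t^*$, at which $t\mapsto\Lambda(u_t)$ is a local diffeomorphism, such that $u^*:=u_{t^*}$ satisfies
\begin{equation}
\label{eq:target}
 \Lambda(u^*)=(s,0,\dots,0,-s).
\end{equation}
Let $k_*^2$ be the eigenvalue of $u^*$. By Lemma~\ref{lem:wedge} with $n=\eps=0$,
\[
 u^*=M_\pm J_0(k_*r)+O(r^7)\quad\text{in }W_\pm,\qquad M_+-M_-=\frac s{J_0(k_*r_1)}>0 .
\]
The error term is uniform in $s$, and $M_\pm\to1$ and $k_*\to k_0$ as $s\to0$.

Since $k_0^2/4>3$, there is $r_2>0$, independent of $s$, such that $J_0(k_0r_2)<1-2r_2^2$ and $u^*\le M_\pm(1-2r^2)$ in $W_\pm\cap\{r\le r_2\}$. We apply \eqref{eq:max} with $O=\{r>r_2\}$ and $c=1-r_2^2$. As $u^*\to u^0$ in $L^2$ and $u^0$ is radially decreasing, this gives $u^*\le1-r_2^2+o(1)$ for $r\ge r_2$ as $s\to0$.

We now fix $s$ so small that this bound is less than $M_+$ and that $K_{t^*}$ is at distance less than $\delta/2$ from $\Sigma$. Then the tip of $W_+$ is the only hottest point:
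\begin{equation}
\label{eq:tip}
 \sup\big\{u^*(x):x\notin W_+\cap\{r<\varrho\}\big\}<M_+\qquad\text{for every }\varrho>0 .
\end{equation}

\subsection{Detaching the crack from the corner}

Consider the doubly connected domains $K_t\setminus[\eps,L]$. By Lemma~\ref{lem:crack}, for $t$ near $t^*$ and small $\eps\ge0$ the second eigenvalue is simple. The normalised eigenfunction $u_{t,\eps}$, with $u_{t,0}=u_t$, is continuous in $(t,\eps)$ with values in $H^1(\Sigma_L)$. Hence the maps $t\mapsto\Lambda(u_{t,\eps})$ converge uniformly, on a closed ball about $t^*$, to a diffeomorphism. By Brouwer's degree there are $t_\eps\to t^*$ such that
\begin{equation}
\label{eq:tuned}
 \Lambda(u_{t_\eps,\eps})=(s,0,\dots,0,-s).
\end{equation}
We write $\Omega=K_{t_\eps}\setminus[\eps,L]$, $u=u_{t_\eps,\eps}$ and $k^2=\mu_2(\Omega)$. The functions $u$ are uniformly bounded by \eqref{eq:max}, and $u\to u^*$ in $H^1(\Sigma_L)$ as $\eps\to0$. We show that $u$ has $m$ interior peaks when $\eps$ is small.

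\emph{Step 1: the leak cools the corner.} For $\eps<r<L$ the angular means solve Bessel's equation, so
\[
 u_0^\pm(r)=A_\pm J_0(kr)+F_\pm Y(r),
\]
where $Y$ is the solution with $Y(r)=J_0(kr)\log r+O(r^2)$ and $rY'(r)=1+O(r^2|\log r|)$. Boundedness at $r=\eps$ and $r=r_1$ gives $F_\pm=O(1/|\log\eps|)$. Convergence at $r=r_1$ then gives $A_\pm\to M_\pm$.

Integrating the eigenvalue equation over $\Omega\cap\{r<2\eps\}$ shows that
\[
 2\eps\,\omega\,\big(u_0^++u_0^-\big)'(2\eps)=O(\eps^2),
\]
and hence $F_++F_-=O(\eps^2)$. The sector $\{r<\eps\}$ contains no part of the crack, so the trace and Poincar\'e inequalities, in their scale-invariant form, yield
\[
 |u_0^+(\eps)-u_0^-(\eps)|\le C\|\nabla u\|_{L^2(\{r<\eps\})}\to0 .
\]
Together these facts imply $F_+\log(1/\eps)\to(M_+-M_-)/2$. With $\kappa=1/(8N+7)$ we obtain
\begin{equation}
\label{eq:cool}
 u_0^+(\eps^\kappa)\to M_+-\frac\kappa2\,(M_+-M_-)<M_+ .
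\end{equation}

\emph{Step 2: the angular profile.} For $r\ge\eps^\kappa$ we have $(\eps/r)^7\le\eps^6r^{8N}$. We use Lemma~\ref{lem:wedge} with $n=N$, together with \eqref{eq:tuned}. It provides $\varrho\in(0,r_1/2)$, independent of $\eps$, such that for small $\eps$
\begin{equation}
\label{eq:profile}
 \big|u(r,\theta)-u_0^+(r)+s\,p_N(r)\cos(8N\theta)\big|\le\frac s2\,p_N(r)
\end{equation}
on the set $R:=\{\eps^\kappa\le r\le\varrho,\ 0\le\theta\le\omega\}$. Values at $\theta=0$ are taken from the side of $W_+$; by reflection, $u$ is smooth up to both straight sides of $R$.

\emph{Step 3: outside $R$.} On the inner arc of $R$ we have $u=u_0^+(\eps^\kappa)+o(1)$ by \eqref{eq:profile}. On the outer arc, $u\to u^*$ uniformly by reflection and interior regularity. In view of \eqref{eq:tip} and \eqref{eq:cool}, there is $\eta\in(0,M_+)$ such that $u^*\le M_+-3\eta$ outside $W_+\cap\{r<\varrho\}$, and $u\le M_+-2\eta$ on both arcs for small $\eps$.

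Since $u\to u^*$ in $L^2$, the area of $\{u>M_+-2\eta\}\setminus R$ tends to zero. So \eqref{eq:max}, with $O=\Omega\setminus R$, gives
\begin{equation}
\label{eq:outside}
 u\le M_+-\eta\qquad\text{in }\overline{\Omega\setminus R}\cap\Omega
\end{equation}
for small $\eps$.

\emph{Step 4: the peaks.} Let $c$ be the maximum of $u_0^+$ on $[\eps^\kappa,\varrho]$, attained at $r_h$. For each fixed $r$ we have $u_0^+(r)\to M_+J_0(k_*r)$. Hence $\liminf_{\eps\to0}c\ge M_+$, and $c>M_+-\eta$ for small $\eps$. By \eqref{eq:outside}, the set $\{u>c\}$ lies in $R$ and avoids its two arcs.

On each of the rays $\theta=i\omega/m$, $i=0,\dots,m$, we have $\cos(8N\theta)=1$. So \eqref{eq:profile} gives $u<u_0^+\le c$ on their intersections with $R$. These rays include both straight sides of $R$, and it follows that $b(u)<c$.

At the points $(r_h,(i-\frac12)\omega/m)$, $i=1,\dots,m$, we have $\cos(8N\theta)=-1$, and \eqref{eq:profile} gives $u>c$. These points are separated by the rays, so they lie in different components of $\{u>c\}$. Thus $u$ has $m$ interior peaks. This proves the first assertion of Theorem~\ref{thm:convex}, with $K=K_{t_\eps}$ and $\sigma=[\eps,L]$.

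For the second assertion, let $K^{(n)}$ be smooth strictly convex domains increasing to $K$, and let $H^{(n)}$ be solid ellipses decreasing to $\sigma$. The sets $K^{(n)}$ are convex and contain a fixed disc, and the sets $H^{(n)}$ are convex and stay at a positive distance from $\partial K^{(n)}$. Hence the domains $K^{(n)}\setminus H^{(n)}$ satisfy a cone condition with a common cone, and Lemma~\ref{lem:smooth} applies. \qed

\section{Cavities with two outlets: proof of Theorems~\ref{thm:every} and~\ref{thm:both}}
\label{sec:cavity}

In this section the crack almost cuts off a cavity. The second eigenfunction is then nearly constant in the cavity, and its first correction solves a Poisson equation. This equation becomes explicit when the cavity is mapped conformally onto the strip $\mathcal S=\R\times(0,1)$, with the two outlets at its ends.

\subsection{The Poisson equation in a strip}

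For $\rho\in L^\infty(\mathcal S)$ write $\rho=\sum_{n\ge0}\rho_n(x)\cos(n\pi y)$, and define
\begin{align*}
 G\rho(x,y)&:=\sum_{n\ge1}\frac{\cos(n\pi y)}{2n\pi}\int_\R e^{-n\pi|x-x'|}\rho_n(x')\dd x',\\
 v[\rho](x,y)&:=-\int_0^x(x-x')\rho_0(x')\dd x'+G\rho(x,y).
\end{align*}
Then $-\Delta v[\rho]=\rho$ with Neumann conditions on $\partial\mathcal S$. The $n$th term of $G\rho$ is at most $2\|\rho\|_\infty/(n\pi)^2$ in modulus. Hence $G\rho$ is bounded and continuous on $\overline{\mathcal S}$. If a uniformly bounded sequence of weights converges locally in measure to $\rho$, then the corresponding functions $v$ converge to $v[\rho]$ locally uniformly on $\overline{\mathcal S}$.

We call a bounded weight $\rho>0$ \emph{$m$-peaked} if
\[
 \sup_{x\in\R}v[\rho]\Big(x,\frac im\Big)<0\quad(0\le i\le m),\qquad
 v[\rho]\Big(0,\frac{2i-1}{2m}\Big)>0\quad(1\le i\le m).
\]
This property is invariant under multiplication of $\rho$ by positive constants and under the reflection $y\mapsto1-y$. It is also open among positive weights for the convergence just described. Indeed, along such a sequence we have $v\le C-c|x|$ with fixed constants $C,c>0$, so only a bounded range of $x$ matters.

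\begin{lemma}
\label{lem:map}
For every $m\in\N$ there is a bounded holomorphic function $\varphi$ on $\{|y|\le2\}$, where $z=x+iy$, with the following properties.
\begin{enumerate}
\item[(a)] $\varphi$ is real on $\R$ and $\re\varphi'>0$. In particular, $\varphi$ is injective and maps $\{0<y\le2\}$ into the upper half-plane.
\item[(b)] The curves $\varphi(\R\pm i)$ are graphs over the interval $\varphi(\R)$. They are $C^1$ up to its endpoints and meet the real axis there at positive angles.
\item[(c)] The weight $|\varphi'|^2$ on $\mathcal S$ is bounded and $m$-peaked.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi>0$ we have $\re\cos(\xi z)=\cos(\xi x)\cosh(\xi y)$, and a direct computation gives
\[
 G(\re\cos\xi z)(0,y)=2\xi\sinh\xi\,\sum_{n\ge1}\frac{(-1)^n\cos(n\pi y)}{(\xi^2+n^2\pi^2)^2}.
\]
Suppose that a finite signed measure on $[0,1]$, with cosine moments $c_n$, annihilates all these functions of $y$. Then the meromorphic function $\sum_{n\ge1}(-1)^nc_n(\xi^2+n^2\pi^2)^{-2}$ vanishes for $\xi>0$, and hence identically. Its poles show that $c_n=0$ for all $n\ge1$, so the measure is a multiple of Lebesgue measure. By the Hahn--Banach theorem, these functions span a dense subspace of the continuous functions of mean zero on $[0,1]$.

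We can thus find real numbers $a_l,\xi_l$, and then a large $T$, such that the finite sum
\[
 g(z)=e^{-z^2/T^2}\sum_la_l\cos(\xi_lz)
\]
satisfies
\[
 |G(\re g)(0,y)+\cos(2\pi my)|<\tfrac14,\qquad0\le y\le1 .
\]
For small $\tau>0$ let $\rho=|1+\tau g|^2=1+2\tau\re g+O(\tau^2)$. Since $G1=0$ and $\rho_0\ge1/2$, we have
\[
 v[\rho](x,y)\le-\frac{x^2}4+2\tau G(\re g)(x,y)+O(\tau^2),
\]
with equality at $x=0$. At the points $(0,\frac{2i-1}{2m})$ this gives $v[\rho]\ge\frac32\tau-O(\tau^2)$.

Choose $x_1>0$ such that $G(\re g)(x,i/m)\le-1/2$ for $|x|\le x_1$ and all $i$. On the lines $y=i/m$ we then have $v[\rho]\le-\tau+O(\tau^2)$ for $|x|\le x_1$, and $v[\rho]\le-x_1^2/4+O(\tau)$ for $|x|\ge x_1$. Hence $\rho$ is $m$-peaked for small $\tau$. We fix such a $\tau$ with $\tau|g|\le1/4$ on $\{|y|\le2\}$, and set
\[
 \varphi(z)=\int_0^z\frac{1+\tau g(\zeta)}{\cosh^2(\zeta/\ell)}\dd\zeta .
\]
For large $\ell$, property (a) holds. Property (c) holds because $|\varphi'|^2\to\rho$ boundedly and pointwise as $\ell\to\infty$. Finally, $\varphi'(z)=4e^{\mp2z/\ell}(1+o(1))$ as $x\to\pm\infty$. This shows that $\varphi$ is bounded and gives (b), with angles $2/\ell$.
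\end{proof}

\subsection{From the strip to an eigenfunction}

\begin{proposition}
\label{prop:cavity}
Let $D$ be a bounded Lipschitz domain, and let $\Psi:\R\times(0,2)\to D$ be holomorphic and injective. Suppose that $\Psi(\R+i)$ is a crosscut of $D$, of class $C^1$ up to its endpoints, which divides $D$ into two Lipschitz domains $D_+=\Psi(\mathcal S)$ and $D_-$. Suppose also that $\rho=|\Psi'|^2$ is bounded and $m$-peaked on $\mathcal S$.

Then there is a compact interval $I\subset\R$ such that, for $\Omega=D\setminus\Psi(I+i)$, the eigenvalue $\mu_2(\Omega)$ is simple and the eigenfunction with mean one on $D_+$ has $m$ interior peaks.
\end{proposition}

\begin{proof}
For a large integer $X$, consider the intervals $I$ with endpoints $-X_-$ and $X_+$, where $X_\pm\in[X,\infty]$ and $\min\{X_-,X_+\}=X$. These form a path from $[-X,\infty)$ to $(-\infty,X]$, and the corresponding domains $\Omega$ are connected.

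As $X\to\infty$ the crack closes. On the disconnected limit, the eigenvalue $0$ has multiplicity exactly two. By Lemma~\ref{lem:crack}, the following statements hold uniformly along the path. The eigenvalue $\mu=\mu_2(\Omega)$ is simple for large $X$ and tends to $0$. Its eigenfunction $u$, normalised to have mean one on $D_+$, tends in $H^1$ to $1$ on $D_+$ and to $-|D_+|/|D_-|$ on $D_-$. For fixed $X$ it depends continuously on $I$. By \eqref{eq:max} the functions $u$ are uniformly bounded.

Let $U=u\circ\Psi$. On $I\times(0,1)$ this function solves $-\Delta U=\mu\rho U$, with Neumann conditions at $y=0$ and $y=1$. Its mean $U_0(x)=\int_0^1U(x,y)\dd y$ satisfies $-U_0''=\mu(\rho U)_0$ in $I$.

\emph{Step 1: balancing the outlets.} If $X_+=\infty$, then $U_0'\in L^2(0,\infty)$ and $U_0''\in L^1(0,\infty)$, so $U_0'$ vanishes at $+\infty$. Hence
\[
 U_0'(0)=\mu\int_{\mathcal S\cap\{x>0\}}\rho U>0
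\]
for large $X$. In the same way $U_0'(0)<0$ if $X_-=\infty$. The identity
\[
 U_0'(0)=\int_{(0,1)^2}\big(\partial_xU+\mu(1-x)\rho U\big)
\]
shows that $U_0'(0)$ is continuous along the path. So for each large $X$ we can choose a compact interval $I$ on the path with $U_0'(0)=0$.

\emph{Step 2: a lower bound for $\mu$.} Suppose, say, that $X_+=X$. The squares $(0,1)\times(0,1)$ and $(0,1)\times(1,2)$ are joined by a chain of $2X+2$ unit squares which goes around the end of the crack. The means of $U$ on two consecutive squares differ by at most a constant times the $L^2$-norm of $\nabla U$ on their union. The means on the first and the last square differ by at least $1$ for large $X$. The Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral give $1\le CX\|\nabla u\|_{L^2}^2\le C'X\mu$.

\emph{Step 3: the profile in the cavity.} The function $U-U_0(0)-\mu\,v[\rho U\mathbf 1_I]$ is harmonic on $I\times(0,1)$ and satisfies Neumann conditions at $y=0,1$. By Step~1, its mean over each vertical segment is zero. It therefore equals $U-U_0-\mu G(\rho U\mathbf 1_I)$, and so it is uniformly bounded. Expanding it in the functions $\cos(n\pi y)$, $n\ge1$, we see that it is $O(e^{-\pi(X-|x|)})$ for $|x|\le X-1$. By Step~2 this is $o(\mu)$ on bounded sets. Since $\rho U\mathbf 1_I\to\rho$ boundedly and locally in measure, we conclude that
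\begin{equation}
\label{eq:limit}
 \frac{U-U_0(0)}\mu\to v[\rho]\qquad\text{locally uniformly on }\overline{\mathcal S}.
\end{equation}

\emph{Step 4: the rest of the domain.} Let $C_1$ be an upper bound for $C_0\|u\|_{L^4}a^{1/4}$, with the constants of \eqref{eq:max}. Fix $x_2>0$ so large that $\Psi(\mathcal S\cap\{|x|>x_2\})$ has area less than $a/2$, and that $v[\rho]\le-C_1-2$ for $|x|=x_2$. Put
\[
 O=\Omega\setminus\Psi\big([-x_2,x_2]\times(0,1)\big),\qquad c'=U_0(0)-(C_1+1)\mu .
\]
For large $X$, the set $\Omega\cap\partial O$ consists of the images of the two segments $x=\pm x_2$, and $u\le c'$ there by \eqref{eq:limit}. Moreover $c'\to1$, so the area of $D_-\cap\{u>c'\}$ tends to zero. Thus \eqref{eq:max} applies and gives $u\le U_0(0)-\mu$ on $O$.

Finally, let $c=U_0(0)$, which tends to $1$. By \eqref{eq:limit} and since $\rho$ is $m$-peaked, for large $X$ we have $U<c$ on the segments $[-x_2,x_2]\times\{i/m\}$, $i=0,\dots,m$, while $U>c$ at a point between each two consecutive segments. Together with Step~4 this shows that $b(u)<c$ and that $\{u>c\}$ has at least $m$ components.
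\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Choose a smooth simply connected subdomain of $D$ whose boundary coincides with $\partial D$ near $x_0$. Its Riemann map is smooth up to the boundary, with nonvanishing derivative, by the Kellogg--Warschawski theorem \cite[Chapter~3]{P92}. This yields a conformal map $\Phi$ from an upper half-disc centred at $0$ into $D$. It is smooth up to the diameter, maps the diameter into $\partial D$, and satisfies $\Phi(0)=x_0$ and $\Phi'(0)\ne0$.

With $\varphi$ as in Lemma~\ref{lem:map} and a small $h>0$, put $\Psi=\Phi(h\varphi)$. By property (b), the curve $\Psi(\R+i)$ is a crosscut which meets $\partial D$ transversally and divides $D$ into two Lipschitz domains. It lies in $B_{\delta/2}(x_0)$ for small $h$. As $h\to0$,
\[
 \frac{|\Psi'|^2}{h^2|\Phi'(0)|^2}\to|\varphi'|^2\qquad\text{uniformly on }\mathcal S,
\]
so $|\Psi'|^2$ is $m$-peaked for small $h$. Proposition~\ref{prop:cavity} provides a compact analytic arc in $D\cap B_{\delta/2}(x_0)$ whose removal has the desired effect. The complements in $D$ of thin smooth tubular neighbourhoods of this arc, with convex ends, satisfy a common cone condition. Lemma~\ref{lem:smooth} completes the proof.
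\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Let $D=\varphi(\{|y|<1\})$ and $\Psi(z)=\varphi(z-i)$. Then $D$ is a Lipschitz domain which is symmetric about the real axis, and the crosscut $\Psi(\R+i)=\varphi(\R)$ is straight. The weight $|\Psi'|^2$ is the reflection of $|\varphi'|^2$ under $y\mapsto1-y$, so it is $m$-peaked.

Proposition~\ref{prop:cavity} gives a segment $\sigma\subset D\cap\R$ such that $\mu_2(D\setminus\sigma)$ is simple and its eigenfunction $u$ has $m$ interior peaks. By simplicity, $u$ is even or odd with respect to the real axis. It has mean one on $D_+$ and mean zero on $D$, so it is odd. Hence $-u$ also has $m$ interior peaks. Now approximate $D$ from the inside by smooth simply connected domains with uniform Lipschitz constants, and $\sigma$ from the outside by ellipses. Applying Lemma~\ref{lem:smooth} to both $u$ and $-u$ gives the assertion.
\end{proof}

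\section{Further conjectures and remarks}
\label{sec:conj}

Our results are counterexamples. They do not characterise the domains with a hole for which the hot spots conjecture holds, and they do not address convex domains in dimension three. They are also qualitative: the peaks we construct exceed the boundary values only by a very small amount.

In all of our examples the hole is close to the outer boundary in relation to its own size. In conformal terms, the doubly connected domains we construct are thin rings. We expect that this is necessary, and that the conformal modulus is the quantity which separates the simply connected theorem from the examples above.

\begin{conjecture}
There is a constant $M_0$ such that, on every smooth doubly connected planar domain which is conformally equivalent to an annulus $\{1<|z|<M\}$ with $M\ge M_0$, all second Neumann eigenfunctions attain their extrema only on the boundary.
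\end{conjecture}

Theorem~\ref{thm:convex} places only the maximum in the interior, while the outer domain in Theorem~\ref{thm:both} is not claimed to be convex.

\begin{question}
Can both extrema lie only in the interior if the outer domain and the hole are both convex?
\end{question}

The proof of Theorem~\ref{thm:convex} needs an acute corner and some freedom in the choice of the outer domain. The proof of Theorem~\ref{thm:every} needs neither, but uses a curved crack.

\begin{question}
Does Theorem~\ref{thm:every} hold for $m=1$ with a convex hole, if its position may be chosen freely? In particular, does the hot spots conjecture fail for a disc with a suitable convex hole?
\end{question}

\appendix

\section{Continuity of the eigenfunctions with respect to a crack}

We record two stability statements of a standard type, in the form in which they were used. The first concerns lengthening or shortening a crack.

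\begin{lemma}
\label{lem:crack}
Let $D$ be a bounded Lipschitz domain, and let $\gamma:[0,1]\to\overline D$ be a $C^1$ crosscut which divides $D$ into Lipschitz domains $D_\pm$. Then the Neumann eigenvalues of $D\setminus\gamma([p,q])$ are continuous in $(p,q)$ for $0\le p\le q\le1$. Along any convergent sequence of parameters, $L^2$-normalised eigenfunctions of a fixed index have a subsequence which converges in $H^1(D_+)\oplus H^1(D_-)$ to an eigenfunction of the limit.

The same holds jointly in $(p,q,t)$ if the configuration is deformed by diffeomorphisms which depend continuously in $C^1$ on a parameter $t$, the functions being compared after pullback.
\end{lemma}

\begin{proof}
The form domain $\mathcal V_{p,q}$ consists of those pairs in $H^1(D_+)\oplus H^1(D_-)$ whose traces agree almost everywhere on $\gamma([0,p]\cup[q,1])$. Let $(p_n,q_n)\to(p,q)$. Weak limits of elements of $\mathcal V_{p_n,q_n}$ lie in $\mathcal V_{p,q}$, since the trace maps are compact.

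Conversely, bounded functions which vanish near $\gamma(p)$ and $\gamma(q)$ are dense in $\mathcal V_{p,q}$, as one sees by truncation and logarithmic cut-offs. Each such function belongs to $\mathcal V_{p_n,q_n}$ for large $n$. The min-max principle therefore bounds the upper limits of the eigenvalues by the eigenvalues of the limit.

The embedding into $L^2$ is compact. So orthonormal eigenfunctions converge along a subsequence, weakly in $H^1$ and strongly in $L^2$, to orthonormal functions in $\mathcal V_{p,q}$. By the density just noted, these satisfy the limiting eigenvalue equations. This gives the opposite bound for the eigenvalues. The energies converge, so the convergence is strong in $H^1$. Diffeomorphisms as in the statement only introduce uniformly convergent coefficients, and the argument is unchanged.
\end{proof}

The second statement allows us to replace cracks and corners by smooth boundaries.

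\begin{lemma}
\label{lem:smooth}
Let $\Omega$ and $\Omega_n\subset\Omega$ be bounded domains which satisfy a cone condition with a common cone. Suppose that every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Suppose also that $\mu_2(\Omega)$ is simple and that its normalised eigenfunction $u$ has $m$ interior peaks.

Then $\mu_2(\Omega_n)$ is simple for large $n$. Its normalised eigenfunction $u_n$, with a suitable sign, converges to $u$ locally uniformly and has $m$ interior peaks for large $n$.
\end{lemma}

\begin{proof}
Restricting test functions shows that $\limsup\mu_j(\Omega_n)\le\mu_j(\Omega)$ for all $j$. By \eqref{eq:sobolev}, orthonormal eigenfunctions on $\Omega_n$ of fixed indices are bounded in $H^1(\Omega_n)$ and $L^4(\Omega_n)$. Extend them and their gradients by zero. The local Rellich theorem and the $L^4$-bound yield a subsequence which converges in $L^2(\Omega)$, with weakly convergent gradients. Testing with restrictions of functions in $H^1(\Omega)$ shows that the limits are orthonormal eigenfunctions on $\Omega$. Hence the eigenvalues converge, $\mu_2(\Omega_n)$ is eventually simple, and $u_n\to u$ in $L^2(\Omega)$. By interior regularity the convergence also holds locally in $C^1$.

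Let $c>\max\{b(u),0\}$ be a level for the $m$ peaks of $u$. Choose points $z_1,\dots,z_m$ in different components of $\{u>c\}$, and $\eta>0$ with $u(z_i)>c+3\eta$ for all $i$. The set $\{u\ge c\}$ is compact in $\Omega$. Take a smooth function $\chi$ with $0\le\chi\le1$ which vanishes near this set and equals $1$ outside a compact set $Q\subset\Omega$. Then $\chi u\le c$, so the area of $\{\chi u_n>c+\eta\}$ tends to zero.

The function $\chi u_n$ is a weak solution of the Neumann problem $-\Delta(\chi u_n)=g_n$ in $\Omega_n$, where
\[
 g_n=\mu_2(\Omega_n)\chi u_n-2\nabla\chi\cdot\nabla u_n-u_n\Delta\chi
\]
is bounded in $L^4$. Lemma~\ref{lem:max}, applied to $(\chi u_n-c-\eta)_+$, gives $u_n\le c+\eta+o(1)$ on $\Omega_n\setminus Q$. On $Q$ we have $u_n\to u$ uniformly.

For large $n$ it follows that $b(u_n)<c+2\eta$, and that $\{u_n>c+2\eta\}$ is a subset of $\{u>c\}$ containing $z_1,\dots,z_m$. It therefore has at least $m$ components.
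\end{proof}

\end{document}
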